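\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Deg}{Deg}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[A short proof of convergence for nonlinear Markov chains]{A short proof of the
convergence and uniqueness of a discrete-time nonlinear Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the convergence and uniqueness
theorems of Li and M\"unch for discrete-time nonlinear Markov chains.
After a constant is subtracted from the chain, the orbit of an
accumulation point is decreasing, and two near returns to its starting
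point show that it does not move at all. For uniformly connected chains,
a single inequality gives both convergence and uniqueness, and shows that
the accumulation point assumption can be dropped. As an application, we
recover the convergence of the Ollivier Ricci curvature flow with surgery.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The transition operator of a finite Markov chain preserves the order of
functions and does not increase their uniform distance. Li and M\"unch
\cite{LM24} studied nonlinear operators with these two properties. They
proved three convergence theorems, the second of which is the basis of all
their applications, including the convergence of the discrete-time
Ollivier Ricci flow. This paper gives short, self-contained proofs of all
three.

We identify a real number with the corresponding constant vector in
$\R^{N}$, and write $u<v$ if $u(x)<v(x)$ for \emph{every} component $x$.
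We denote by $1_{x}$ the indicator of $x$, and put
\[
\|u\|\coloneqq\max_{x}|u(x)|,\qquad\osc(u)\coloneqq\max u-\min u.
\]
Then $\osc$ is a seminorm which vanishes exactly on the constants, and
$\|u\|\leq\osc(u)$ whenever $u$ has a zero component.

Throughout, $P:\Omega\to\Omega$ is a map on a nonempty closed set
$\Omega\subseteq\R^{N}$ with $\Omega+c=\Omega$ for all $c\in\R$. We fix
$f\in\Omega$ and a component $x_{0}$, and set
\[
f_{n}\coloneqq P^{n}f-P^{n}f(x_{0}).
\]
The following conditions are numbered as in \cite{LM24}, whose condition
(3) is not needed. Here $u,v$ range over $\Omega$.
\begin{itemize}
\item Basic properties
\begin{itemize}
\item[(1)] Monotonicity: $u\leq v$ implies $Pu\leq Pv$.
\item[(2)] Strict monotonicity of corresponding components: $u\leq v$ and
$u(x)<v(x)$ imply $Pu(x)<Pv(x)$.
\item[(4)] Constant additivity: $P(u+c)=Pu+c$ for all $c\in\R$.
\item[(5)] Non-expansion: $\|Pu-Pv\|\leq\|u-v\|$.
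\end{itemize}
\item Connectedness
\begin{itemize}
\item[(6)] Connectedness: for some $n_{0}\geq1$, the relations $u\leq v$
and $u\neq v$ imply $P^{n_{0}}u<P^{n_{0}}v$.
\item[(7)] Uniform connectedness: for some $n_{0}\geq1$ and
$\epsilon_{0}>0$, and for all $x$ and $\delta>0$, the relation
$u+\delta1_{x}\leq v$ implies
$P^{n_{0}}u+\epsilon_{0}\delta\leq P^{n_{0}}v$.
\end{itemize}
\item Accumulation points
\begin{itemize}
\item[(8)] A subsequence of $f_{n}$ converges to some $g\in\R^{N}$.
\item[(9)] A subsequence of $P^{n}f$ converges to some $g\in\R^{N}$.
\end{itemize}
\end{itemize}
In both (8) and (9), the assumptions on $\Omega$ give $g\in\Omega$.

\begin{defn}[\cite{LM24}]
The map $P$ is called a discrete-time nonlinear Markov chain if (1) and
(5) hold.
\end{defn}

The first three theorems below contain Theorems 1--3 of \cite{LM24}, in the
same order.

\begin{thm}\label{thm:finite}
If (1), (2), (5) and (9) hold, then $Pg=g$ and $P^{n}f\to g$.
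\end{thm}

The second theorem is the main one. It allows $P^{n}f$ to drift to
infinity.

\begin{thm}\label{thm:main}
If (1), (2), (4) and (8) hold, then $Pg-g$ is constant and $f_{n}\to g$.
If (6) holds as well, then for every $\tilde{f}\in\Omega$ and every
component $\tilde{x}$,
\[
P^{n}\tilde{f}-P^{n}\tilde{f}(\tilde{x})\to g-g(\tilde{x}).
\]
\end{thm}

In the third theorem, constant additivity is not assumed.

\begin{thm}\label{thm:uniform}
If (5) and (7) hold, then for all $u,v\in\Omega$,
\begin{equation}\label{eq:sum}
\sum_{n=0}^{\infty}\osc(P^{n}u-P^{n}v)\leq\frac{n_{0}}{\epsilon_{0}}\|u-v\|.
\end{equation}
In particular, $f_{n}$ converges, and its limit does not depend on $f$.
\end{thm}

\begin{rem}
(a) In \cite{LM24}, Theorem \ref{thm:uniform} has the additional
assumptions (1) and (8), and the uniqueness part of Theorem \ref{thm:main}
assumes an accumulation point for $\tilde{f}$.

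(b) The uniqueness in Theorem \ref{thm:main} is written in \cite{LM24} as
an equality of the two limits. For $\tilde{x}\neq x_{0}$ this has to be
understood up to a constant, as above, since the limits are normalized at
different components.
\end{rem}

We now compare with earlier proofs. To prove Theorem \ref{thm:main}, Li and
M\"unch take the limits of the largest and of the smallest component of
$P^{n+1}f-P^{n}f$. They show that the sets where these extrema are attained
along the orbit of $g$ are nested, find two components with exactly linear
growth, and compare the two slopes. Theorem \ref{thm:finite} is proved by a
separate argument of the same kind. Their proof of Theorem
\ref{thm:uniform} uses a case distinction, an auxiliary operator at
infinity, and a lemma on sequences with a single accumulation point.

In nonlinear Perron-Frobenius theory \cite{LN12}, maps satisfying (1) and
(2) are called type K order-preserving. Jiang \cite{J96} proved convergence
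for sublinear maps of this type whose orbits are all precompact; see also
\cite{DFG19}. Lins \cite[Section 3]{L22} gave a short proof for cones in
Banach spaces, assuming a precompact orbit and an interior fixed point or
eigenvector. It relies on the theorem that a non-expansive map is an
invertible isometry of a compact $\omega$-limit set, and follows a pair of
points realizing the diameter of that set backwards in time. To obtain
Theorem \ref{thm:main} in this way, one would first have to produce an
eigenvector from (8).

The proof given here needs no limits of extremal increments, extremal sets
or growth rates, no structure theory of $\omega$-limit sets, and no fixed
point theorem. Instead, we subtract the Collatz--Wielandt bound
$\max(Pg-g)$ from $P$ at the start, and work with one decreasing sequence.
Two ingredients are borrowed. The recurrence of accumulation points of
non-expansive maps goes back to Edelstein \cite{E64}. The observation that
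(2) carries a strict inequality between consecutive iterates forward in
time is the contrapositive of the nesting property in \cite{LM24}. Both are
proved below where they are used.

For completeness, we also derive the main geometric application,
\cite[Theorem 4]{LM24}. The notation is explained in Sections
\ref{sec:graphs} and \ref{sec:flow}.

\begin{thm}\label{thm:flow}
Let $G=(V,E,w,m,d_{0})$ be a finite weighted graph with $\Deg\leq1$. Along
the discrete Ricci flow with surgery, on each connected component of the
final graph that contains an edge, $d_{n}/\max_{e}d_{n}(e)$ converges to a
path metric whose Ollivier curvature is the same on all edges. Here $e$
ranges over the edges of that component.
\end{thm}

The remaining applications in \cite{LM24} use Theorem \ref{thm:main} only
through its statement, and we do not revisit them.

\section{Convergence and uniqueness}

\subsection{Proof of the main theorem.}

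The idea is as follows. We arrange that $Pg\leq g$, with equality at some
component. The orbit of $g$ then decreases, and it keeps returning close to
$g$ modulo constants. If it moves at all, one return shows that every
component has dropped, so that by (2) all components keep dropping. A
second return transfers this back to $g$, where one component does not
drop.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (1) and (4), for $u,v\in\Omega$ and $c\in\R$,
\begin{equation}\label{eq:comparison}
u\leq v+c\quad\Longrightarrow\quad Pu\leq Pv+c.
\end{equation}
Taking $c=\max(u-v)$, and then exchanging $u$ and $v$, we obtain
\begin{equation}\label{eq:osc}
\osc(Pu-Pv)\leq\osc(u-v).
\end{equation}
Subtracting a constant from $P$ affects neither the assumptions nor the
conclusions, so we may assume
\begin{equation}\label{eq:touch}
\max(Pg-g)=0.
\end{equation}
By (1), the iterates $g_{k}\coloneqq P^{k}g$ satisfy
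$g=g_{0}\geq g_{1}\geq g_{2}\geq\cdots$.

By (8), there are $m_{1}<m_{2}<\cdots$ with $\osc(P^{m_{i}}f-g)\to0$. Put
$k_{i}\coloneqq m_{2i}-m_{i}\geq i$. The triangle inequality through
$P^{m_{2i}}f=P^{k_{i}}P^{m_{i}}f$ and \eqref{eq:osc} give
\begin{equation}\label{eq:return}
\osc(g-g_{k_{i}})\leq\osc(g-P^{m_{2i}}f)+\osc(P^{m_{i}}f-g)\to0.
\end{equation}

Suppose that $g_{1}\neq g$. By \eqref{eq:return}, there is $k\geq1$ with
\[
\osc(g-g_{k})<\max(g-g_{1})\leq\max(g-g_{k}),
\]
and hence $g_{k}<g$. So for each $x$ we have $g_{j+1}(x)<g_{j}(x)$ for some
$j<k$, and applying (2) repeatedly gives $g_{k+1}(x)<g_{k}(x)$. Thus
$g_{k+1}\leq g_{k}-\delta$ for some $\delta>0$. By \eqref{eq:comparison},
$g_{j+1}\leq g_{j}-\delta$ for all $j\geq k$, and for these $j$,
\[
Pg\leq g_{j+1}+\max(g-g_{j})\leq g_{j}-\delta+\max(g-g_{j})
\leq g-\delta+\osc(g-g_{j}).
\]
Letting $j=k_{i}\to\infty$ gives $Pg\leq g-\delta$, contrary to
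\eqref{eq:touch}.

Therefore $Pg=g$. By \eqref{eq:osc}, the sequence $\osc(P^{n}f-g)$ is
non-increasing, so it tends to $0$. As $f_{n}-g$ vanishes at $x_{0}$, we
conclude that $f_{n}\to g$.

\smallskip
\emph{Uniqueness.} Assume (6), and keep the normalization $Pg=g$. By
\eqref{eq:osc}, the sequence $P^{n}\tilde{f}-P^{n}\tilde{f}(\tilde{x})$ is
bounded. By the first part, it converges to some $\tilde{g}$ with
$P\tilde{g}=\tilde{g}+c$ for a constant $c$. If $\tilde{g}-g$ is not
constant, then (6), applied to
$g+\min(\tilde{g}-g)\leq\tilde{g}\leq g+\max(\tilde{g}-g)$, gives
\[
\min(\tilde{g}-g)<\tilde{g}-g+n_{0}c<\max(\tilde{g}-g).
\]
The left inequality forces $c>0$ and the right one forces $c<0$. So
$\tilde{g}-g$ is constant, and $\tilde{g}(\tilde{x})=0$ yields
$\tilde{g}=g-g(\tilde{x})$.
\end{proof}

\begin{rem}
The convergence part uses finite dimensionality only to attain maxima and
to find $\delta$. It therefore holds verbatim for continuous functions on a
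compact space, with uniform convergence in (8).
\end{rem}

\subsection{Finite accumulation points.}

Theorem \ref{thm:finite} becomes a special case of Theorem \ref{thm:main}
after one component is added. This standard device is the nonlinear
analogue of adding a cemetery state to a sub-Markov chain; compare
\cite{GK95}.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
On $\Omega\times\R\subseteq\R^{N+1}$, define
\[
\hat{P}(u,s)\coloneqq\bigl(P(u-s)+s,\;s\bigr).
\]
This map satisfies (4). If $u\leq v$ and $s\leq t$, then (1) and (5) give
\[
P(u-s)+s\leq P(v-s)+s\leq P(v-t)+t,
\]
and by (2) the first inequality is strict at each $x$ with $u(x)<v(x)$. The
last component is left unchanged, so $\hat{P}$ satisfies (1) and (2). Since
$\hat{P}^{n}(f,0)=(P^{n}f,0)$, condition (9) for $P$ is condition (8) for
$\hat{P}$ with $x_{0}=N+1$. Theorem \ref{thm:main} gives $P^{n}f\to g$, and
$Pg=g$ by continuity.
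\end{proof}

\subsection{Uniformly connected chains.}

Here the idea is a variant of Doeblin's argument. In $n_{0}$ steps, the
distance between two orbits falls by a fixed multiple of the oscillation of
their difference. As the distance stays nonnegative, the oscillations are
summable.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $r\coloneqq\|u-v\|$ and $\delta\coloneqq\osc(u-v)$. We claim that
\begin{equation}\label{eq:doeblin}
\|P^{n_{0}}u-P^{n_{0}}v\|\leq\|u-v\|-\epsilon_{0}\osc(u-v).
\end{equation}
For $\delta=0$ this follows from (5). Otherwise, let $x$ be a minimum point
of $u-v$. Then $u+\delta1_{x}\leq v+r$, so (7) and (5) give
\[
P^{n_{0}}u+\epsilon_{0}\delta\leq P^{n_{0}}(v+r)\leq P^{n_{0}}v+r.
\]
The same holds with $u$ and $v$ exchanged, which proves \eqref{eq:doeblin}.

Put $a_{n}\coloneqq\|P^{n}u-P^{n}v\|\leq a_{0}$. By \eqref{eq:doeblin}, we
have $\epsilon_{0}\osc(P^{n}u-P^{n}v)\leq a_{n}-a_{n+n_{0}}$, and summing
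over $n$ gives \eqref{eq:sum}. The choice $(u,v)=(Pf,f)$ shows that
$\sum_{n}\|f_{n+1}-f_{n}\|<\infty$, so $f_{n}$ converges. The choice
$(u,v)=(f,\tilde{f})$ shows that any other initial value $\tilde{f}$ leads
to the same limit.
\end{proof}

\section{Graphs and Ollivier curvature}\label{sec:graphs}

Let $(V,E)$ be a finite graph with edge weights $w>0$ and vertex weights
$m>0$, and assume $\Deg(x)\coloneqq\sum_{y\sim x}w(x,y)/m(x)\leq1$ for all
$x\in V$. Define a probability measure $\mu_{x}$ by
\[
\mu_{x}(y)\coloneqq\frac{w(x,y)}{m(x)}\quad\text{for }y\sim x,\qquad
\mu_{x}(x)\coloneqq1-\Deg(x).
\]
All distances are taken within a connected component. For edge lengths
$\ell\in(0,\infty)^{E}$, let $d_{\ell}(x,y)$ be the least length of a path
from $x$ to $y$. Metrics of this form are called path metrics, and a
weighted graph $G=(V,E,w,m,d)$ carries such a metric $d$.

\begin{defn}[Ollivier \cite{O09}]
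For $x\neq y$, the Ollivier Ricci curvature is
\[
\kappa_{d}(x,y)\coloneqq1-\frac{W_{d}(\mu_{x},\mu_{y})}{d(x,y)},\qquad
W_{d}(\mu,\nu)\coloneqq\min_{\pi}\sum_{a,b}\pi(a,b)\,d(a,b),
\]
where $\pi$ ranges over the couplings of $\mu$ and $\nu$.
\end{defn}

The Wasserstein distance $W_{d}$ is a metric on probability measures. By
its definition, it is monotone and positively homogeneous in $d$.

\section{Application to the Ricci flow}\label{sec:flow}

Fix $0<\alpha<1$ and a threshold $C>1$. One step of the discrete Ricci flow
with surgery of \cite{LM24} passes from $d_{n}$ to $d_{n+1}$ as follows.
\begin{itemize}
\item[(i)] Give each edge $xy$ the length
$(1-\alpha\kappa_{d_{n}}(x,y))\,d_{n}(x,y)$.
\item[(ii)] As long as some edge is more than $C$ times as long as an
adjacent edge, delete a longest such edge.
\item[(iii)] Let $d_{n+1}$ be the path metric of the remaining lengths.
\end{itemize}
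The lengths in (i) are the values on edges of the metric
$(1-\alpha)d_{n}(x,y)+\alpha W_{d_{n}}(\mu_{x},\mu_{y})$. Hence every edge
is a shortest path between its endpoints, and (iii) does not change its
length. The following reduction to Theorem \ref{thm:main} is the one in
\cite{LM24}.

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Only finitely many edges can be deleted. Start after the last deletion, and
let $E\neq\emptyset$ now be the edge set of one component. Then
$d_{n+1}|_{E}=T(d_{n}|_{E})$, where
\[
T\ell(xy)\coloneqq(1-\alpha)\ell(xy)+\alpha W_{d_{\ell}}(\mu_{x},\mu_{y}),
\qquad\ell\in(0,\infty)^{E}.
\]
The map $T$ is positively homogeneous, and $\ell\leq\ell'$ implies
$T\ell'-T\ell\geq(1-\alpha)(\ell'-\ell)$. So
$P\coloneqq\log\circ\,T\circ\exp$ satisfies (1), (2) and (4) on $\R^{E}$.
Since no further edge is deleted and the component is connected,
$\osc(\log d_{n}|_{E})\leq|E|\log C$, which gives (8).

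Fix $e_{0}\in E$. By Theorem \ref{thm:main}, $d_{n}|_{E}/d_{n}(e_{0})$
converges to some $\ell\in(0,\infty)^{E}$ with $T\ell=\lambda\ell$ for a
constant $\lambda$. As $d_{\ell}$ depends continuously on $\ell$, we have
$d_{n}/d_{n}(e_{0})\to d_{\ell}$, and in particular $d_{\ell}=\ell$ on $E$.
The equation $T\ell=\lambda\ell$ now says that
$\kappa_{d_{\ell}}=(1-\lambda)/\alpha$ on every edge. Finally,
$d_{n}/\max_{e}d_{n}(e)\to d_{\ell}/\max\ell$, and curvature is invariant
under scaling.
\end{proof}

\end{document}
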